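\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem*{notation}{Notation}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\M}{\mathfrak M}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Moments determining a generic polytope]{On the number of moments determining\\ a generic polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polytope in $\bR^d$ with $n$ facets and a polynomial density of degree at most $\delta$ depends on $p=dn+\binom{d+\delta}{d}$ parameters. Let $r_0$ be the least order up to which there are at least $p$ moments. We prove that for all $d$, $n$, $\delta$ and every combinatorial type of simple convex polytopes, a generic such measure is determined by its moments of order at most $r_0+2$. Uniqueness holds among all polytopes with at most $n$ facet hyperplanes, convex or not, and no order below $r_0$ suffices. For a generic non-convex polytope the order $r_0+\delta+d^2+d+2$ is enough. The earlier bounds are linear in the number of facets or vertices, whereas $r_0$ grows like $n^{1/d}$, and stays bounded for fixed $\delta$ when $n$ is polynomial in $d$.
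\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper grew out of the work \cite{GPSS} of N.~Gravin, D.~Pasechnik, B.~Shapiro and M.~Shapiro. They recover a possibly non-convex polytope in $\bR^d$ from its moments of order at most $N-d-1$, provided that its $N$ vertices are known and suitably non-degenerate. They leave for the future the general problem, in which neither the vertices nor the polynomial density are given.

The known methods for an unknown polytope use moments whose order is linear in its size. Prony-type algorithms for a convex polytope of constant density need order $2N-d-1$, see \cite{GLPR,Sh}, and \cite{MVKW} for the plane. The algorithm of J.-B.~Lasserre and M.~Putinar \cite{LP} finds $n$ facet hyperplanes from moments of order $3n$, or $2n$ in the convex case. Linear growth is unavoidable for special polytopes, since a rotation of a regular $n$-gon preserves all its moments of order less than $n$.

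However, $n$ hyperplanes have only $dn$ parameters, while there are about $r^d/d!$ moments of order at most $r$. For generic sums of point masses, the Alexander--Hirschowitz theorem \cite{AH} confirms the corresponding count of parameters, with a short list of exceptions. For polytopes, the varieties of moment vectors were introduced by K.~Kohn, B.~Shapiro and B.~Sturmfels \cite{KSS}, who studied projections to a line, simplices and quadrilaterals. It is also known that order three suffices for a simplex \cite{AGR}. Here we show that the count of parameters gives the right order, up to an additive constant, for all polytopes with generic facet hyperplanes. In the convex case this constant is at most two in every dimension.

\begin{notation}
Throughout, $d\ge2$ and $\delta\ge 0$. We write $\Pol_r$ for the space of real polynomials of degree at most $r$ on $\bR^d$, and put
\[
M_r=\dim\Pol_r=\binom{r+d}{d},\qquad E_r=\binom{r+d-2}{d-2}.
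\]
The \emph{moment} $m_\alpha(\mu)=\int x^\alpha d\mu$ has \emph{order} $|\alpha|$.

As in \cite{GPSS}, a \emph{generalized polytope} $\cP\subset\bR^d$ is a finite union of convex $d$-dimensional polytopes, and $\mu_\cP$ is the Lebesgue measure on $\cP$. A \emph{facet hyperplane} of $\cP$ is a hyperplane meeting the boundary of $\cP$ in a set of dimension $d-1$. Thus $\cP$ is a union of closed bounded cells of the arrangement of its facet hyperplanes. Let $\M(n,\delta)$ be the set of all measures $\rho\mu_\cP$, where $\cP$ has at most $n$ facet hyperplanes, in arbitrary position, and $0\ne\rho\in\Pol_\delta$. Set
\[
p=dn+M_\delta,\qquad r_0=\min\{r: M_r\ge p\}.
\]
For $\mu\in\M(n,\delta)$, let $r(\mu)$ be the least $r$ such that no other measure in $\M(n,\delta)$ has the same moments of order at most $r$.
\end{notation}

\begin{definition}
A measure $\mu=\rho\mu_\cP\in\M(n,\delta)$ is \emph{generic} if $\cP$ has exactly $n$ facet hyperplanes $\{\langle a_v,x\rangle=1\}$, and the coordinates of $a_1,\dots,a_n$ together with the coefficients of $\rho$ are algebraically independent over $\bQ$. We call these $p$ numbers the \emph{parameters} of $\mu$. A \emph{generic polytope} is defined in the same way, omitting $\rho$.
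\end{definition}

A generic convex polytope is simple, and almost every simple polytope of any given combinatorial type is generic. Near a generic $\mu$ the moments are rational functions of the parameters, defined over $\bQ$. Denote by $\rk_r(\mu)$ the rank of the Jacobian matrix of those of order at most $r$. It equals the dimension of the variety which they parametrize, and also the transcendence degree of the field $\bQ(m_\alpha(\mu):|\alpha|\le r)$. If $\rk_r(\mu)<p$, then by the constant rank theorem a continuous family of measures shares these moments with $\mu$. Hence $r(\mu)\ge r_0$. In the opposite direction one has the following.

\begin{theorem}\label{th:prolong}
If $\mu\in\M(n,\delta)$ is generic and $\rk_r(\mu)=p$, then only finitely many measures in $\M(n,\delta)$ share with $\mu$ its moments of order at most $r$, and $r(\mu)\le r+1$.
\end{theorem}

\subsection*{Results on convex polytopes}
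Our main result has no exceptional dimensions or combinatorial types.

\begin{theorem}\label{th:main}
If $\mu=\rho\mu_\cP\in\M(n,\delta)$ is generic and $\cP$ is convex, then
\[
r_0\le r(\mu)\le r_0+2 .
\]
\end{theorem}

In particular, for constant density, moments of order at most $k+2$ determine a generic convex polytope with fewer than $\frac1d\binom{d+k}{k}$ facets. So a bounded order suffices when the number of facets is polynomial in $d$, although the number of vertices may then be exponential. Theorem~\ref{th:main} rests on the next statement of Alexander--Hirschowitz type.

\begin{theorem}\label{th:rank}
Let $\mu$ be as in Theorem~\ref{th:main}, and let $r\ge\max(\delta+2,3)$.
\begin{enumerate}[(i)]
\item If $p\le M_r-E_r-2$, then $\rk_r(\mu)=p$.
\item If $p\ge M_r+(d-1)E_r+d$, then $\rk_r(\mu)=M_r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:most}
Fix $d$ and $\delta$. For all but $O(X^{1-1/d})$ integers $n\le X$, every $\mu$ as in Theorem~\ref{th:main} satisfies $\rk_r(\mu)=\min(p,M_r)$ for all $r$, and $r(\mu)\le r_0+1$.
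\end{corollary}

\begin{example}
Let $d=3$, $n=1000$ and $\delta=0$. Then $p=3001$, $M_{24}=2925$, $M_{25}=3276$ and $E_{25}=26$. By Theorems~\ref{th:prolong} and~\ref{th:rank}, a generic convex polytope has $r(\mu)\in\{25,26\}$. It has $1996$ vertices, so the algorithms of \cite{GLPR} and \cite{LP} use orders $3988$ and $2000$. For $d=100$ and the same $n$ and $\delta$, Theorem~\ref{th:main} gives $3\le r(\mu)\le5$.
\end{example}

In potential theory one observes only the \emph{harmonic moments}, i.e., the integrals of harmonic polynomials. Up to order $r$ there are $M'_r=M_r-M_{r-2}$ of them, so that $dn\le M'_r$ is necessary for local uniqueness. One more order is sufficient.

\begin{theorem}\label{th:harm}
For each $d\ge3$ there is $r_1(d)$ with the following property. Let $\cP$ be a generic convex polytope with $n$ facets, $r\ge r_1(d)$ and $dn\le M'_{r-1}$. Then only finitely many generalized polytopes of density $1$ with at most $n$ facet hyperplanes share with $\cP$ its harmonic moments of order at most $r$.
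\end{theorem}

\subsection*{Results on non-convex polytopes}
Now let $\cP$ be any union of bounded cells of a generic arrangement. It may be disconnected, and its boundary need not be a manifold.

\begin{theorem}\label{th:nonconvex}
Every generic $\mu\in\M(n,\delta)$ satisfies
\[
r_0\le r(\mu)\le r_0+\delta+d^2+d+2 .
\]
\end{theorem}

Thus, for fixed $d$ and $\delta$, the first $(1+O(n^{-1/d}))\,p$ moments determine the vertices, the combinatorial structure and the density.

The ranks are computed by letting two adjacent facet hyperplanes merge. In the limit, the ridge between them becomes a free parameter which the other facets do not see. Induction by contracting edges is borrowed from rigidity theory \cite{Fo,Wh}. We estimate ranks by leading exponents, in the spirit of \cite{Dr}, and lower orders of vanishing by differentiating in a parameter, as in \cite{EKL}. Lemma~\ref{lm:order} is a higher-dimensional relative of the canonical ordering of \cite{FPP}. The proof of Theorem~\ref{th:prolong} is the classical prolongation argument for differential equations of finite type, applied to the generating function of \cite{GPSS}.

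\section{Moving and merging facets}\label{s2}

We first continue the integral over a polytope to arbitrary positions of its hyperplanes. Let $e_1,\dots,e_n$ be the standard basis of $\bR^n$, let $\iota_v$ be the contraction of $\bigwedge\bR^n$ with the $v$-th coordinate, and put $\partial=\sum_v\iota_v$. An \emph{$m$-cycle} is an element $z\in\bigwedge^m\bR^n$ with $\partial z=0$. For a tuple $\sigma=(v_1,\dots,v_m)$, we denote by $z(\sigma)$ the coefficient of $e_\sigma=e_{v_1}\wedge\dots\wedge e_{v_m}$ in $z$. Note that $z_v:=\iota_vz$ is an $(m-1)$-cycle. The \emph{support} of $z$ consists of the indices $v$ with $z_v\ne0$. Two indices $v,w$ are \emph{adjacent}, or \emph{neighbours}, if $\iota_wz_v\neq0$.

Consider an affine space of dimension $m\ge1$ with a constant volume form $\omega$, and affine functions $h_1,\dots,h_n$ on it. Call $\sigma$ \emph{independent} if the linear parts of $h_{v_1},\dots,h_{v_m}$ are linearly independent. In this case let $b_1,\dots,b_m$ be the dual basis, and $q_\sigma$ the common zero of these functions. For an $m$-cycle $z$ and a general affine function $\ell$, set
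\begin{equation}\label{eq:brion}
I_z(\ell^k)=\frac{(-1)^mk!}{(k+m)!}\sum_\sigma z(\sigma)\,\frac{\omega(b_1,\dots,b_m)\,\ell(q_\sigma)^{k+m}}{d\ell(b_1)\cdots d\ell(b_m)},
\end{equation}
where each $m$-subset $\sigma$ with $z(\sigma)\ne0$ is taken once, in any order. The right-hand side does not change if some $h_v$ is multiplied by a non-zero constant.

For a simple polytope $\cP=\{h_v\ge0\text{ for all }v\}$, put $z(\cP)=\sum\operatorname{sign}\omega(b_1,\dots,b_m)\,e_\sigma$, summing over its vertices. This is a cycle, since the two ends of an edge contribute to $\partial z(\cP)$ with opposite signs. The Brion--Lawrence formula \cite{Bri,La}, in the form recalled in \cite[Section~2]{GPSS}, says precisely that $I_{z(\cP)}(\ell^k)=\int_\cP\ell^k|\omega|$.

We write $\nabla_v^\eta$ for the derivative with respect to $h_v$ in the direction of an affine function $\eta$.

\begin{lemma}\label{lm:basic}
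Formula \eqref{eq:brion} defines a linear functional $I_z$ on polynomials, whose values are rational functions of the coefficients of $h_1,\dots,h_n$. They are regular wherever all $\sigma$ with $z(\sigma)\neq0$ are independent. For $m\ge2$,
\begin{equation}\label{eq:der}
\nabla_v^\eta I_z(f)=I_{z_v}(\eta f),
\end{equation}
where the right-hand side is formed in the hyperplane $H_v=\{h_v=0\}$, with the volume form $\omega_v$ such that $\omega=dh_v\wedge\omega_v$.
\end{lemma}

\begin{proof}
Since $z=\partial(e_1\wedge z)$, every cycle is a linear combination of cycles $\partial e_\tau$ with $|\tau|=m+1$. For an open set of $h$'s, the inequalities $h_v\ge0$, $v\in\tau$, define a simplex $\Delta$, and $z(\Delta)=\pm\partial e_\tau$. There $I_{z(\Delta)}$ is integration over $\Delta$, the cycle $\iota_vz(\Delta)$ is the cycle of its facet in $H_v$, and \eqref{eq:der} is the usual variation of an integral when a facet moves. These are identities between rational functions, so they hold everywhere and extend to all $z$ by linearity. To see regularity at a given point, write $f$ as a linear combination of powers $\ell^k$ for which the denominators in \eqref{eq:brion} do not vanish at that point.
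\end{proof}

Being rational, these formulas make sense over any field containing $\bR$. For a generic generalized polytope $\cP\subset\bR^d$, we define $z(\cP)$ as the sum of the cycles of its cells, changing the signs of the $h_v$ as required for each cell. Then $I_{z(\cP)}$ is integration over $\cP$, also for nearby parameters. All $n$ indices lie in the support of $z(\cP)$, because moving a facet hyperplane changes $\cP$. For given $n$ only finitely many cycles arise in this way.

\begin{proof}[Proof of Theorem~\ref{th:prolong}]
Let $L\subset\bR$ be the field generated by the moments of $\mu$ of order at most $r$. It has transcendence degree $p$. Suppose that $\nu\in\M(n,\delta)$ has the same moments up to order $r$. Each facet hyperplane of $\nu$ is described by $d$ real numbers, or by fewer if it contains the origin. Triangulating the cells, we see that these numbers and the coefficients of the density generate a field containing all moments of $\nu$. Therefore $\nu$ is generic and $\rk_r(\nu)=p$. Its parameters thus form an isolated solution of one of finitely many systems of rational equations. This proves finiteness.

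For $\mu=\rho\mu_\cP$ consider, as in \cite{GPSS}, the Fantappi\`e transform
\[
F(u)=(d+\delta)!\int_\cP\frac{\rho(x)\,dx}{(1-\langle x,u\rangle)^{d+\delta+1}}=\sum_\alpha\frac{(|\alpha|+d+\delta)!}{\alpha!}\,m_\alpha(\mu)\,u^\alpha .
\]
Let $1_i$ be the $i$-th unit vector. For small $\theta$, apply the projective map $y=x/(1-\theta x_i)$ to $\cP$, and replace $\rho$ by $(1+\theta y_i)^\delta\rho\bigl(y/(1+\theta y_i)\bigr)\in\Pol_\delta$. Then $a_v$ becomes $a_v-\theta1_i$. Since $dy=(1-\theta x_i)^{-d-1}dx$, the function $F(u)$ becomes $F(u+\theta1_i)$. Differentiation at $\theta=0$ gives a derivation $\cD_i^\mu$ of the field generated over $\bQ$ by the parameters of $\mu$, and
\begin{equation}\label{eq:raise}
\cD_i^\mu\, m_\alpha(\mu)=(|\alpha|+d+\delta+1)\,m_{\alpha+1_i}(\mu).
\end{equation}
The same applies to $\nu$.

The parameters of both measures lie in the algebraic closure $\bar L$ of $L$ in $\bR$. So $\cD_i^\mu$ and $\cD_i^\nu$ extend to derivations of $\bar L$, which are determined by their restrictions to $L$. If the moments agree up to order $r+1$, these restrictions coincide by \eqref{eq:raise}. Then $\cD_i^\mu=\cD_i^\nu$ for all $i$, and induction with \eqref{eq:raise} shows that all moments agree. Both measures have compact support, so $\mu=\nu$.
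\end{proof}

We turn to the Jacobian matrix. Let $K$ be the field of rational functions over $\bR$ in the coefficients of the $h_v$. To a $d$-cycle $z$ we attach the following lists of functionals:
\begin{align*}
T_0(z)&:\quad f\mapsto I_z(x^\gamma f), && |\gamma|\le\delta,\\
T_v(z)&:\quad f\mapsto\nabla_v^\eta I_z(f), && \eta=x_1,\dots,x_d .
\end{align*}
They are defined for real polynomials $f$ and then extended $K$-linearly. The members of $T_0(z)$ and of the $T_v(z)$ with $v$ in the support are the \emph{columns} of $z$. By \eqref{eq:der}, $T_v(z)$ vanishes on the multiples of $h_v$, and involves only the functions indexed by $v$ and its neighbours. For $z=z(\cP)$ these are, up to non-zero factors, the partial derivatives of $\rho\mu_\cP$ at $\rho=1$. Hence $\rk_r(\mu)$ is at least the rank of the columns of $z(\cP)$ on $\Pol_r$.

The \emph{leading exponent} of a polynomial is always taken in the lexicographic order. A space of polynomials has as many leading exponents as its dimension. We also use the fact that a non-zero polynomial $\pi$ of degree at most $k\le r$ has at most
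\begin{equation}\label{eq:count}
\binom{r+m}{m}-\binom{r-k+m}{m}
\end{equation}
zeros in $\{\beta\in\bZ^m_{\ge0}:|\beta|\le r\}$. Indeed, polynomials of degree at most $r$ are determined by their values on this set, so the multiples of $\pi$ give $\binom{r-k+m}{m}$ independent functions supported on the non-zeros.

The next lemma describes what one freely moving hyperplane can detect.

\begin{lemma}\label{lm:lead}
Let $Z$ be an $m$-cycle and $*$ an index in its support. Suppose that the $h_v$, $v\ne *$, have coefficients in a field $\Bbbk\supset\bR$, and that any $m$ of their linear parts are independent. Then there are affine coordinates $y_1,\dots,y_m$ over $\Bbbk$ with the following property. Put
\[
h_*=g:=1-\frac{y_1}{s_1}-\dots-\frac{y_m}{s_m},
\]
where the $s_j$ are indeterminates. Let $\varphi\in\Bbbk(s)[y]$ have degree at most $k$, and let $\xi\in\Bbbk(s)^m$, with $(\varphi,\xi)\neq0$. Then the leading exponents of all non-zero $f\in\Bbbk[y]$ satisfying
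\begin{equation}\label{eq:rel}
I_Z(\varphi f)+\sum_{j=1}^m\xi_j\,s_j\frac{\partial}{\partial s_j}I_Z(f)=0
\end{equation}
are zeros of one non-zero real polynomial of degree at most $k+1$. If $\xi=0$, its degree is at most $k$.
\end{lemma}

\begin{proof}
Choose an $(m-1)$-tuple $\kappa$ with $\lambda:=Z(*,\kappa)\ne0$. Take coordinates in which $y_2,\dots,y_m$ are the functions $h_v$, $v\in\kappa$. Introduce a new index $0$ with $h_0=y_1$, and write
\[
Z=\lambda\,\partial(e_0\wedge e_*\wedge e_\kappa)+Z',\qquad\text{so that }Z'(*,\kappa)=0 .
\]
Every tuple occurring in $Z'$ remains independent at $1/s_1=0$. This is clear for tuples without $*$. For a tuple $(*,\kappa')$, the set $\kappa'$ differs from $\kappa$. So the linear parts indexed by $\kappa'$ span an $(m-1)$-dimensional space different from the span of $dy_2,\dots,dy_m$, while $dg$ becomes a generic element of the latter. By Lemma~\ref{lm:basic}, $I_{Z'}(f)$ has degree at most $0$ in $s_1$. The first summand of $Z$ gives a multiple of the integral over the simplex $\{y\ge0,\ g\ge0\}$. Thus, for $f=\sum f_\beta y^\beta$,
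\begin{equation}\label{eq:polar}
I_Z(f)=c\sum_\beta f_\beta\,\frac{\beta!}{(|\beta|+m)!}\,s^{\beta+\mathbf 1}+(\text{a function of degree}\le0\text{ in }s_1),
\end{equation}
where $0\ne c\in\Bbbk$ and $\mathbf1=(1,\dots,1)$.

Define the leading term $\operatorname{lt}$ of a rational function of $s$ as the quotient of the leading terms of its numerator and denominator. Let $\beta$ be the leading exponent of $f$, and write $\varphi=\sum\varphi_\gamma y^\gamma$. By \eqref{eq:polar}, the leading terms of the summands $\varphi_\gamma I_Z(y^\gamma f)$ and $\xi_js_j\partial I_Z(f)/\partial s_j$ of \eqref{eq:rel} are $cf_\beta s^{\beta+\mathbf1}$ times
\[
\operatorname{lt}(\varphi_\gamma s^\gamma)\,\frac{(\beta+\gamma)!}{(|\beta|+|\gamma|+m)!}
\qquad\text{and}\qquad
\operatorname{lt}(\xi_j)\,\frac{(\beta_j+1)\,\beta!}{(|\beta|+m)!}.
\]
Which of them have the largest exponent does not depend on $f$, and these must cancel. Therefore
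\begin{equation}\label{eq:cancel}
\sum_{|\gamma|\le k}c_\gamma\frac{(\beta+\gamma)!}{(|\beta|+|\gamma|+m)!}+\sum_jc'_j\frac{(\beta_j+1)\,\beta!}{(|\beta|+m)!}=0
\end{equation}
with constants $c_\gamma,c'_j\in\Bbbk$ which are independent of $f$ and not all zero. Taking a component in a basis of $\Bbbk$ over $\bR$, we may assume them real.

Multiplication by $(|\beta|+m+k)!/\beta!$ turns the left-hand side of \eqref{eq:cancel} into a polynomial in $\beta$ of the stated degree. This polynomial is not zero, because the left-hand side is the $\beta$-th moment of a non-zero measure. That measure has density $\sum c_\gamma y^\gamma$ on the standard simplex and density $\sum c'_jy_j$ on its facet $\{\sum y_j=1\}$.
\end{proof}

Let $v,w$ be adjacent in a $d$-cycle $z$, and let $z'=z/vw$ be the image of $z$ under $e_v\mapsto e_w$. It is again a cycle. Until the end of this section, $K$ refers to the functions $h_t$ with $t\ne v$. Apply Lemma~\ref{lm:lead} in the hyperplane $H=H_w$, with $\Bbbk=K$, $Z=z_v$ and $*=w$. This gives a function $g$ on $H$ and a list of $d$ functionals
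\[
G:\quad f\mapsto I_{z_v}(\eta f|_H),\qquad\eta=x_1,\dots,x_d,
\]
in which the index $w$ carries the function $g$. Extend $g$ to an affine function on the whole space. The following lemma is the heart of the paper.

\begin{lemma}\label{lm:merge}
\begin{enumerate}[(a)]
\item Put $h_v=h_w+\eps g$. Then the lists $T_t(z)$ for $t\ne v,w$ (including $t=0$), $T_v(z)+T_w(z)$, and $T_v(z)$ are regular at $\eps=0$. Their values there are $T_t(z')$, $T_w(z')$, and $G$, respectively.
\item Let $W\subset\Pol_r$ be a real subspace, and $C\subset W\otimes K$ the common kernel of the columns of $z'$. If $\dim C\ge E_r+d+2$, then $G$ has rank $d$ on $C$.
\item Let $C'\subset W\otimes K$ be the common kernel of the columns of $z'$ other than $T_w(z')$. Then $G$ has rank $d$ on $C'$ if $\dim C'>E_r$, and positive rank if $C'\ne0$.
\end{enumerate}
The ranks are taken over $K(s)$.
\end{lemma}

\begin{proof}
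(a) For the moment regard $g$ as an independent affine function. Consider a term of \eqref{eq:brion} with $\sigma=(w,v,\tau)$. The point $q_\sigma$ does not depend on $\eps$. If $b_1,b_2,\dots,b_d$ is dual to $(h_w,g,h_\tau)$, then the basis dual to $(h_w,h_v,h_\tau)$ is $b_1-b_2/\eps,\ b_2/\eps,\ b_3,\dots,b_d$. So this term is regular and vanishes at $\eps=0$. The other terms are regular too, and at $\eps=0$ they add up to $I_{z'}$. Thus $I_z$ is regular at $\eps=0$ with value $I_{z'}$. Differentiating with respect to $h_t$, $t\ne v$, at fixed $g$ and $\eps$, we get the first two claims.

For the third claim use \eqref{eq:der}. On $H_v$ we have $h_w=-\eps g$, so that $h_w$ may be replaced by $g$. Identify $H_v$ with $H$ by a parallel projection. By Lemma~\ref{lm:basic} the result is regular at $\eps=0$, and its value is $G$.

(b), (c) Put $C_k=\{\psi|_H: h_w^k\psi\in C'\}$, so that $\dim C'=\sum_{k\ge0}\dim C_k$. We claim that
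\begin{equation}\label{eq:lower}
\eta\,C_k\subset C_{k-1}\qquad\text{for all }k\ge1\text{ and all affine functions }\eta .
\end{equation}
We may take $\eta$ real. Let $\nabla=\nabla_w^\eta$ act on polynomials and on functionals through their coefficients in $K$, and let $T$ be one of the columns defining $C'$. By \eqref{eq:der}, we have identically $(\nabla I_{z'})(h_wx^\alpha)=0$. This identity can be differentiated with respect to any $h_t$, $t\ne w$. Hence $\nabla T$ vanishes on the multiples of $h_w$. For $f=h_w^k\psi\in C'$ we obtain
\[
0=\nabla(T(f))=T(\nabla f).
\]
As $W$ is real, $\nabla f\in W\otimes K$. So $\nabla f=h_w^{k-1}(k\eta\psi+h_w\nabla\psi)$ lies in $C'$, which proves \eqref{eq:lower}.

Let $\Lambda_k\subset\bZ^{d-1}$ be the set of leading exponents of $C_k$ in the coordinates $y$. Let $B\subset\bZ^{d-1}$ consist of $0$ and the unit vectors. By \eqref{eq:lower},
\begin{equation}\label{eq:shift}
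\Lambda_k+B\subset\Lambda_{k-1}.
\end{equation}
If $G$ has rank less than $d$ on a subspace $V\subset W\otimes K$, then $I_{z_v}(\varphi f|_H)=0$ for some non-zero affine $\varphi\in K(s)[y]$ and all $f\in V$. By Lemma~\ref{lm:lead}, the leading exponents of $V|_H$ then lie in an affine hyperplane. By \eqref{eq:count}, there are at most $E_r$ of them.

Suppose that this happens for $V=C'$. No translate of $B$ lies in a hyperplane, so \eqref{eq:shift} gives $\Lambda_k=\emptyset$ for $k\ge1$, and $\dim C'\le E_r$. Further, if $C'\ne0$ then $C_0\ne0$ by \eqref{eq:lower}, and $G$ does not vanish on $C'$ by \eqref{eq:polar}. This proves (c).

Suppose that it happens for $V=C$. Let $\Lambda\subset\Lambda_0$ be the set of leading exponents of $C|_H$, and $\pi$ a non-constant real affine function vanishing on $\Lambda$. The $d$ functionals $T_w(z')$ depend only on the restriction to $H$. Therefore
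\[
|\Lambda_0\setminus\Lambda|\le d,\qquad \dim C=|\Lambda|+\sum_{k\ge1}|\Lambda_k| .
\]
Choose $b^+,b^-\in B$ with $\pi(b^+)>\pi(b^-)$. Send $\beta\in\Lambda_1$ to $\beta+b^+$ if $\pi(\beta+b^+)>0$. Otherwise send it to $\beta+b^-$, where $\pi$ is then negative. This is an injection of $\Lambda_1$ into $\Lambda_0\setminus\Lambda$, whence $|\Lambda_1|\le d$. If $\Lambda_k\ne\emptyset$, then $|\Lambda_{k-1}|\ge|\Lambda_k+B|\ge|\Lambda_k|+d-1$. So $|\Lambda_2|\le1$ and $\Lambda_k=\emptyset$ for $k\ge3$. Altogether $\dim C\le E_r+d+1$, which proves (b).
\end{proof}

\section{Proving the bounds for convex polytopes}\label{s3}

We shall reduce a simple polytope to a simplex by merging its facets, one at a time, into a single facet. Two facets of a simple polytope are adjacent exactly when they share a vertex.

\begin{lemma}\label{lm:order}
The facets of a simple $d$-polytope $\cP$ can be numbered $F_1,\dots,F_n$ so that $F_1,\dots,F_d$ share a vertex and, for $d<k<n$,
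\begin{enumerate}[(i)]
\item $F_k$ has a vertex which lies on no later facet;
\item $F_k$ is adjacent to a later facet.
\end{enumerate}
\end{lemma}

\begin{proof}
In any convex polytope, the vertices off a given facet span a connected graph. Indeed, each of them is joined by a monotone path to the face farthest from that facet.

Choose $F_n$ arbitrarily, take a vertex $q\notin F_n$, and let $F_1,\dots,F_d$ be the facets through $q$. Let $U$ consist of $F_n$ and the facets not yet numbered. Initially $U$ is connected under adjacency, by the above remark applied to the polar polytope. Call $F\in U\setminus\{F_n\}$ \emph{available} if some vertex of $F$ lies on no other member of $U$. It suffices to find, whenever $|U|\ge2$, an available $F$ with $U\setminus\{F\}$ connected, and to give it the next number.

Consider the pairs $(F',Y)$ in which $F'\in U$ and $Y$ is a component of $U\setminus\{F'\}$ not containing $F_n$. Such pairs exist, e.g., with $F'=F_n$. Take one with $|Y|$ minimal. Join $q$ to a vertex of some facet in $Y$ by a path avoiding $F'$. The first vertex of this path which lies on a member of $Y$ lies on exactly one such member $F$, because one facet changes at each step. The other facets through this vertex are adjacent to $F$ and do not belong to $Y\cup\{F'\}$, so they do not belong to $U$. Thus $F$ is available.

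The set $U\setminus Y$ is connected and contains $F_n$. So a component of $U\setminus\{F\}$ not containing $F_n$ would lie in $Y\setminus\{F\}$, contrary to minimality. Hence $U\setminus\{F\}$ is connected.
\end{proof}

With this numbering and for $d+1\le k\le n$, let $z^{(k)}$ be the image of $z(\cP)$ under $e_j\mapsto e_n$, $j\ge k$. Then
\[
z^{(n)}=z(\cP),\qquad z^{(k)}=z^{(k+1)}/kn,\qquad z^{(d+1)}=\pm\partial(e_1\wedge\dots\wedge e_d\wedge e_n).
\]
The last equality holds since $z^{(d+1)}$ is a cycle on $d+1$ indices with coefficient $\pm1$ at $(1,\dots,d)$.

Moreover, $k$ and $n$ are adjacent in $z^{(k+1)}$ for $d<k<n$. To see this, write $\iota_kz^{(k+1)}=a+e_n\wedge c$, where $a$ and $c$ do not involve $e_n$. As this is a cycle, $c=-\partial a$. The terms of $a$ correspond to the vertices of $F_k$ lying on no later facet. By Lemma~\ref{lm:order}, these are some but not all of the vertices of $F_k$. So some edge of $F_k$ has exactly one end among them, and $\partial a\ne0$. Thus Lemma~\ref{lm:merge} applies at every step. It remains to treat the simplex.

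\begin{lemma}\label{lm:simplex}
If $r\ge\max(\delta+2,3)$, then the columns of the cycle of a $d$-simplex $\Delta$ are linearly independent on $\Pol_r$.
\end{lemma}

\begin{proof}
It is enough to consider the standard simplex, with barycentric coordinates $\lambda_0,\dots,\lambda_d$. A relation among the columns has the form
\[
\int_\Delta\varphi f\,dx+\sum_{i=0}^d\sum_{j\ne i}\xi_{ij}\int_{\Delta\cap\{\lambda_i=0\}}\lambda_jf\,|\omega_i|=0\qquad(f\in\Pol_r)
\]
with $\varphi\in\Pol_\delta$. Take $f=\lambda^\alpha$, where $\alpha\in\bZ_{\ge0}^{d+1}$ and $|\alpha|=r$, and divide by $\int_\Delta\lambda^\alpha dx=\alpha!/(r+d)!$. We get
\[
Q(\alpha)+\sum_{i:\,\alpha_i=0}\ell_i(\alpha)=0,\qquad \ell_i(\alpha)=\sum_{j\ne i}\xi_{ij}(\alpha_j+1),
\]
where $Q$ is a polynomial of degree at most $\delta$.

Fix $a\neq b$, and let $\alpha_a=r-k$ and $\alpha_b=k$. Then $Q+\sum_{i\ne a,b}\ell_i$ is a polynomial in $k$ of degree at most $\max(\delta,1)\le r-2$. It vanishes for $k=1,\dots,r-1$, and so identically. The relation for $k=0$ now reads $r\xi_{ba}+\sum_{j\ne b}\xi_{bj}=0$. As this holds for all $a\ne b$, all $\xi_{ba}$ vanish. Finally, $f=\varphi$ gives $\varphi=0$.
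\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
(i) We show by induction that the columns of $z^{(k)}$ have rank $dk+M_\delta$ on $W=\Pol_r$. For $k=d+1$ this is Lemma~\ref{lm:simplex}. If it holds for some $k<n$, then the common kernel $C$ satisfies
\[
\dim C\ge M_r-p+d\ge E_r+d+2 .
\]
By Lemma~\ref{lm:merge}(b), the columns of $z^{(k)}$ together with $G$ are independent. The rank can only drop under specialization, so by Lemma~\ref{lm:merge}(a) the claim holds for $k+1$.

(ii) Let $R_k$ be the rank on $\Pol_r$ of the columns of $z^{(k)}$ other than $T_n$. Then $R_{d+1}=d^2+M_\delta$. By Lemma~\ref{lm:merge}(a) and (c), the difference $R_{k+1}-R_k$ is non-negative, is positive if $R_k<M_r$, and is at least $d$ if $R_k<M_r-E_r$. If $R_n<M_r$, then all the differences are positive and at most $E_r$ of them are less than $d$. Hence $R_n\ge p-d-(d-1)E_r\ge M_r$, a contradiction.
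\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $p>\max(M_\delta,M_1)$, we have $r_0+1\ge\max(\delta+2,3)$. For $r\ge2$,
\begin{equation}\label{eq:layer}
M_r-E_r-2=M_{r-1}+\binom{r+d-2}{d-1}-2\ge M_{r-1}.
\end{equation}
So Theorem~\ref{th:rank}(i) applies with $r=r_0+1$, and Theorem~\ref{th:prolong} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:most}]
For given $r\ge\max(\delta+2,3)$, Theorem~\ref{th:rank} covers all but $O(r^{d-2})$ values of $n$. By \eqref{eq:layer}, such a value $n\le X$ can occur only if $r=O(X^{1/d})$. This leaves $O(X^{1-1/d})$ exceptions in total. For large $n$, the moments of order at most $\max(\delta+2,3)$ are algebraically independent by Theorem~\ref{th:rank}(ii), which settles the smaller $r$. The bound on $r(\mu)$ follows from Theorem~\ref{th:prolong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:harm}]
Omit the list $T_0$ everywhere, which does not affect the proof of Lemma~\ref{lm:merge}. Let $W$ be the space of harmonic polynomials in $\Pol_r$.

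Every continuous function on the boundary of a simplex is a uniform limit of harmonic polynomials. To see this, solve the Dirichlet problem, dilate the solution slightly, and apply Walsh's theorem: a function harmonic near a compact set with connected complement is a uniform limit of harmonic polynomials on that set, see \cite{AG}. The columns of a simplex are linearly independent measures on its boundary. So they are independent on $W$ once $r$ is at least some $r_1(d)\ge2$.

For $d\ge3$ we have $\dim W=M'_{r-1}+E_r+E_{r-1}\ge dn+E_r+2$. The induction in the proof of Theorem~\ref{th:rank}(i) now shows that the harmonic moments of $\cP$ of order at most $r$ have transcendence degree $dn$. Finiteness follows as in the first paragraph of the proof of Theorem~\ref{th:prolong}.
\end{proof}

\section{Inverse moment problem for non-convex polytopes}\label{s4}

For an arbitrary cycle, merging two indices can remove further indices from the support. We treat the indices with few neighbours directly, and show that among the others a harmless merger exists. Put
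\[
D=d^2+d,\qquad r=r_0+\delta+D+1 .
\]

\begin{lemma}\label{lm:few}
Let $z$ be a $d$-cycle with at most $n$ indices in its support. Consider a relation among its columns,
\begin{equation}\label{eq:relation}
I_z(\varphi f)+\sum_tI_{z_t}(\eta_tf)=0\qquad(f\in\Pol_r),
\end{equation}
where $\varphi\in\Pol_\delta\otimes K$ and the $\eta_t$ are linear forms over $K$. If an index $w$ of the support has at most $D$ neighbours, then $\varphi=0$ and $\eta_w=0$.
\end{lemma}

\begin{proof}
Let $K_w\subset K$ be generated over $\bR$ by the coefficients of the $h_t$, $t\ne w$. Let $\Pi$ be the product of the $h_t$ over the neighbours $t$ of $w$. For the remaining indices $t\neq w$ of the support, $T_t(z)$ is defined over $K_w$. The polynomials $\psi\in\Pol_{r-D}\otimes K_w$ such that all these lists annihilate $\Pi\psi$ form a space $V$ with
\[
\dim V\ge M_{r-D}-d(n-1).
\]
For $f=\Pi\psi$ with $\psi\in V$, only the terms with $\varphi$ and $\eta_w$ survive in \eqref{eq:relation}.

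Apply Lemma~\ref{lm:lead} to $Z=z$ and $*=w$. Here we choose the coordinates $y$ over $K_w$, write $h_w=s_0g$, and take $\Bbbk=K_w(s_0)$, so that $K=\Bbbk(s)$. Since $I_z$ does not depend on $s_0$, formula \eqref{eq:der} brings the surviving terms to the form \eqref{eq:rel}. We have $\xi=0$ only if $\eta_w$ is proportional to $h_w$, that is, only if $\eta_w=0$.

The leading exponents of $\Pi V$ are a translate of those of $V$. If $(\varphi,\eta_w)\ne0$, then Lemma~\ref{lm:lead} and \eqref{eq:count} give
\[
\dim V\le M_{r-D}-M_{r-D-\delta-1}=M_{r-D}-M_{r_0}.
\]
This is impossible, as $M_{r_0}\ge p>dn$.
\end{proof}

\begin{lemma}\label{lm:many}
Let $A$ be a non-empty set of indices, each having more than $D$ neighbours in a $d$-cycle $z$. Then there are adjacent indices $v\in A$ and $w$ such that the support of $z/vw$ contains $(A\cup\{w\})\setminus\{v\}$.
\end{lemma}

\begin{proof}
More than $|A|D/2$ adjacent pairs $\{v,w\}$ meet $A$. We count those for which the conclusion fails.

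An index $t\in A\setminus\{v,w\}$ leaves the support exactly when $(e_v-e_w)\wedge z_t=0$. The vectors whose wedge product with the non-zero $(d-1)$-vector $z_t$ vanishes form a space of dimension at most $d-1$. Such a space contains $e_v-e_w$ for at most $\binom d2$ pairs $\{v,w\}$.

The index $w$ leaves the support exactly when $z(v,\sigma)=-z(w,\sigma)$ for all $(d-1)$-tuples $\sigma$ avoiding $v$ and $w$. For given $v$, at most $d$ neighbours $w$ have this property. Otherwise take one of them, $w_1$, a $(d-2)$-tuple $\tau$ with $z(v,w_1,\tau)\ne0$, and two more of them, $w_2$ and $w_3$, outside $\tau$. For $i\ne j$ we get
\[
z(v,w_i,\tau)=-z(w_j,w_i,\tau)=z(w_i,w_j,\tau)=-z(v,w_j,\tau).
\]
Three pairwise opposite numbers vanish, a contradiction.

Hence at most $|A|\bigl(\binom d2+d\bigr)=|A|D/2$ pairs fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonconvex}]
By Theorem~\ref{th:prolong}, it suffices to show that the columns of every non-zero $d$-cycle $z$ with at most $n$ indices in its support are independent on $\Pol_r$. We use induction on the size of the support.

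Let $A$ be the set of indices with more than $D$ neighbours. If $A$ is empty, Lemma~\ref{lm:few} gives the claim. Otherwise that lemma shows that a relation can involve only $T_0(z)$ and the $T_t(z)$ with $t\in A$. Choose $v,w$ as in Lemma~\ref{lm:many}. The cycle $z'=z/vw$ is non-zero and has smaller support, so its columns are independent. They include $T_0(z')$ and $T_t(z')$ for all $t\in(A\cup\{w\})\setminus\{v\}$. By \eqref{eq:layer}, the common kernel of all columns of $z'$ has dimension at least $M_r-p+d\ge E_r+d+2$. By Lemma~\ref{lm:merge}(a) and (b), the lists $T_0(z)$ and $T_t(z)$, $t\in A\cup\{w\}$, are jointly independent. So there is no relation.
\end{proof}

\section{Remarks and open problems}\label{s5}

\begin{remark}
Algebraic independence is only a convenient way to say ``generic''. Consider the parameters at which the upper bound of Theorem~\ref{th:main} or~\ref{th:nonconvex} fails. They form a semialgebraic set which is defined over $\bQ$ and contains no generic point. So this set lies in an algebraic hypersurface.
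\end{remark}

\begin{remark}
In Theorem~\ref{th:main}, $p+1$ numbers suffice. Choose $p$ algebraically independent moments of order at most $r_0+1$. As in the proof of Theorem~\ref{th:prolong}, they leave finitely many candidates. One linear combination of moments of order at most $r_0+2$ separates $\mu$ from the others.
\end{remark}

Our results leave a gap of at most two orders in the convex case, and a window of width about $dE_r$ in Theorem~\ref{th:rank}. We have not been able to close either.

\begin{problem}
Is $\rk_r(\mu)=\min(p,M_r)$ for every generic convex polytope and every $r$? Is $r(\mu)=r_0$ whenever $M_{r_0}>p$?
\end{problem}

Lemma~\ref{lm:merge} needs facet hyperplanes which move independently. It therefore says nothing about non-simple polytopes, such as the general simplicial polytopes of \cite{KSS}. Also, unlike \cite{GLPR,GPSS,LP}, our proofs give no efficient inversion procedure.

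\begin{problem}
Can a generic polytope with $n$ facets be computed in polynomial time from its moments of order $O(r_0)$?
\end{problem}

\end{document}
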